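\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title[A short proof for $(K_4^3-e)$-factors]{A short proof of the asymptotic codegree threshold for $(K_4^3-e)$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $K_4^3-e$ for the $3$-uniform hypergraph formed by three triples on four vertices.
Lo and Markstr\"om proved that if $4$ divides $n$, then minimum codegree $(1/2+o(1))n$ forces a $(K_4^3-e)$-factor in a $3$-uniform hypergraph of order~$n$.
We give a short, elementary and self-contained proof, with error term $O(\sqrt{n\ln n})$.
Its main step is a greedy construction of a set of logarithmic size that can absorb any one other vertex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V=V(H)$ and a family of $k$-element subsets of $V$, called edges.
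An \emph{$F$-factor} of $H$ is a collection of copies of $F$ in $H$ whose vertex sets partition~$V$.
We write $\delta_l(H)$ for the least number of edges through a set of $l$ vertices, and call $\delta_{k-1}(H)$ the \emph{minimum codegree}.
For $n$ a positive multiple of $|V(F)|$, the threshold $t_l^k(n,F)$ is the least integer $d$ for which $\delta_l(H)\ge d$ forces an $F$-factor in $k$-graphs $H$ of order~$n$.

When $k=2$, the threshold was found for cliques by Hajnal and Szemer\'edi~\cite{HS}, and for general $F$, to within a constant, by K\"uhn and Osthus~\cite{KO09}.
When $k\ge3$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} used their absorption method to determine the codegree threshold for perfect matchings for large~$n$.

Now consider $3$-graphs $F$ on four vertices.
The threshold $t_2^3(n,F)$ is $(1/4+o(1))n$ if $F$ has two edges~\cite{KO06,CDN}, and $(3/4+o(1))n$ if it has four~\cite{LM15,KM}.
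Our subject is the case of three edges, $F=K_4^3-e$.
Lo and Markstr\"om~\cite{LM} showed that here the threshold is $(1/2+o(1))n$.
Their lower bound is as follows.

\begin{prp}[\cite{LM}]\label{prp:lower}
If $4\mid n$, then $t_2^3(n,K_4^3-e)\ge n/2-1$.
\end{prp}

We give a new proof of their upper bound, in an explicit form.

\begin{thm}\label{thm:main}
Let $\gamma>0$, and let $n$ be a positive multiple of $4$ with $\gamma^2n\ge2000\ln n$.
Then every $3$-graph $H$ of order $n$ with $\delta_2(H)\ge(1/2+\gamma)n$ has a $(K_4^3-e)$-factor.
\end{thm}

Thus $t_2^3(n,K_4^3-e)\le n/2+46\sqrt{n\ln n}$ whenever $4\mid n$.
For each fixed $\gamma>0$ and all large $n$ this is at most $(1/2+\gamma)n$, which is the main theorem of~\cite{LM}.

We know of two earlier proofs.
The one in~\cite{LM} partitions $V$ into at most three classes, within which any two vertices can replace each other in many ways.
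It merges the classes by a long case analysis, using supersaturation and the flag algebra bound of Baber and Talbot~\cite{BT} on the Tur\'an density of $K_4^3-e$, and then selects an absorbing family at random.
Han, Lo, Treglown and Zhao~\cite{HLTZ} proved the stronger result that equality holds in Proposition~\ref{prp:lower} for large~$n$.
They extend the same scheme to four classes, and add a theorem of Keevash and Mycroft~\cite{KM} and an analysis of the extremal case.
There are also general tools for absorption, due to Nenadov and Pehova~\cite{NP} and Lang~\cite{Lang}.
The proof below needs none of these results, no partition into classes and no random absorbing family.

Here is the plan.
Call a set $A$ an \emph{absorber} if adding any one further vertex to $A$ gives a set with a $(K_4^3-e)$-factor.
We greedily choose $O(\gamma^{-1}\ln n)$ disjoint edges so that every vertex extends one of them to a $K_4^3-e$.
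We then glue these edges, one at a time, into a single absorber.
Each gluing needs just one edge that can be extended from both sides of a given bipartition, and a short degree count (Lemma~\ref{lma:bridge}) supplies it.
Finally we set aside $24$ absorbers, tile all but $24$ of the other vertices, and give one leftover vertex to each absorber.

The new ingredients are this construction of an absorber and the fact that Lemma~\ref{lma:bridge} holds with no structural assumption on the bipartition.
The almost perfect tiling and several local counts follow~\cite{LM}; we credit and prove them where they occur.
Absorbing structures of logarithmic size have been used before, for instance by Han and Treglown~\cite{HT}.

\section{Notation and preliminaries}\label{sec:prelim}

From now on $H$ is a $3$-graph with vertex set $V$, and $K_4^-$ stands for $K_4^3-e$.
We omit braces around small sets.
For $W\subseteq V$, we denote by $H[W]$ and $H-W$ the subgraphs induced on $W$ and on $V\setminus W$.
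The \emph{neighbourhood} $N(xy)$ of a pair $xy$ consists of the vertices $z$ for which $xyz$ is an edge.
For $S\subseteq V$, put
\[
L(S)=\{v\in V\setminus S : H[S\cup v]\text{ has a $K_4^-$-factor}\}.
\]
Formally, an \emph{absorber} of $H$ is a set $A\subseteq V$ with $|A|\equiv3\pmod4$ and $L(A)=V\setminus A$.

We shall often use that, for an edge $e$, the set $L(e)$ consists exactly of the vertices lying in the neighbourhoods of at least two of the three pairs in~$e$.
This gives the following bound, which is \cite[Proposition~2.1]{LM}.

\begin{prp}\label{prp:L}
If $H$ has order $n$, then each edge $e$ satisfies $|L(e)|\ge(3\delta_2(H)-n)/2$.
\end{prp}

\begin{proof}
Adding the sizes of the three neighbourhoods gives $3\delta_2(H)\le3|L(e)|+(n-|L(e)|)$.
\end{proof}

Our gluing operation is a variant of the concatenation of connectors in \cite[Lemma~2.5]{LM}.

\begin{prp}\label{prp:glue}
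Let $A$ be the union of pairwise disjoint sets $S$, $\{x\}$, $T$, $\{y\}$, $S'$, where $x\in L(S)\cap L(T)$ and $y\in L(T)\cap L(S')$.
Then $L(S)\cup L(S')\subseteq A\cup L(A)$.
\end{prp}

\begin{proof}
If $v\in L(S)\setminus A$, split $A\cup v$ into $S\cup v$, $T\cup x$ and $S'\cup y$.
If $v\in L(S')\setminus A$, split it into $S\cup x$, $T\cup y$ and $S'\cup v$.
In both cases every piece has a $K_4^-$-factor.
\end{proof}

\section{A lower bound on $t_2^3(n,K_4^-)$}\label{sec:lower}

For completeness we recall the construction of Lo and Markstr\"om.

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Split $n$ vertices into sets $X$ and $Y$, where $|X|\in\{n/2-1,n/2\}$ is not a multiple of~$3$.
Take as edges all triples with $0$ or $2$ vertices in~$X$.
Each pair lies in $|Y|$, $|X|-1$ or $|Y|-2$ edges, so the minimum codegree is at least $n/2-2$.
A $4$-set with $0,1,2,3,4$ vertices in $X$ spans $4,1,2,3,0$ edges, respectively.
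Hence each $K_4^-$ meets $X$ in $0$ or $3$ vertices, and there is no $K_4^-$-factor.
\end{proof}

\section{An upper bound on $t_2^3(n,K_4^-)$}\label{sec:upper}

We first tile all but a bounded number of vertices.
The argument is a condensed form of the proof of \cite[Theorem~4.1]{LM}, from which we take the weights $5$ and~$2$.

\begin{thm}\label{thm:almost}
If $H$ has order $n$, where $4\mid n$, and $\delta_2(H)\ge n/2+16$, then $H$ contains $n/4-6$ disjoint copies of~$K_4^-$.
\end{thm}

\begin{proof}
Give a $4$-set weight $5$ if it spans at least three edges, weight $2$ if it spans one or two, and weight $0$ if it spans none.
Partition $V$ into $4$-sets, called blocks, with maximum total weight.
It suffices to show that at most three blocks have weight $0$ and at most three have weight~$2$.

Suppose that four blocks $B_1,\dots,B_4$ have the same weight $w\in\{0,2\}$, and let $V'$ be the set of the other $n-16$ vertices.
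If $w=0$, choose a pair $P_i\subseteq B_i$ and put $Z_i=N(P_i)$; then $Z_i$ contains more than half of~$V'$.
If $w=2$, choose an edge $P_i\subseteq B_i$ and put $Z_i=L(P_i)$; then $Z_i$ contains more than a quarter of $V'$, by Proposition~\ref{prp:L}.

Average over all blocks $B\subseteq V'$ and all orderings $v_1,\dots,v_4$ of~$B$.
Each $v_i$ is uniformly distributed on $V'$.
So for some choice, $v_i\in Z_i$ holds for at least three indices $i$ if $w=0$, and for at least two if $w=2$.
For each such $i$, exchange $v_i$ with a vertex of $B_i\setminus P_i$.
The weight of $B_i$ rises by at least $2$ if $w=0$, and by $3$ if $w=2$.
In either case we gain at least $6$, while $B$ loses at most~$5$.
This contradicts maximality.
\end{proof}

The other ingredient is a small absorber, which we construct in Section~\ref{sec:absorber}.

\begin{lma}[Absorption lemma]\label{lma:absorber}
Let $\gamma>0$ and $n\ge3$ satisfy $\gamma^2n\ge40\ln n$.
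If $H$ has order $n$ and $\delta_2(H)\ge(1/2+\gamma)n$, then $H$ has an absorber of size at most $40\gamma^{-1}\ln n$.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The codegree condition forces $\gamma<1/2$.
If $|W|\le\gamma n$, then $H-W$ has order $n'\ge n/2$ and
\begin{equation}\label{eq:delete}
\delta_2(H-W)\ge(1/2+\gamma)n-|W|\ge n'/2+\gamma n/2.
\end{equation}
So Lemma~\ref{lma:absorber}, with $\gamma/2$ in place of $\gamma$, gives an absorber of $H-W$ of size at most $80\gamma^{-1}\ln n\le\gamma n/25$.
We can therefore choose $A_1,\dots,A_{24}$ in turn, each of size at most $\gamma n/25$, so that $A_i$ is an absorber of $H-(A_1\cup\dots\cup A_{i-1})$.

Let $H'=H-(A_1\cup\dots\cup A_{24})$.
Its order is a multiple of $4$, since each $|A_i|\equiv3\pmod4$.
As $\gamma n/2\ge16$, inequality~\eqref{eq:delete} and Theorem~\ref{thm:almost} give disjoint copies of $K_4^-$ in $H'$ that miss exactly $24$ of its vertices, say $v_1,\dots,v_{24}$.
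Adding a $K_4^-$-factor of each $H[A_i\cup v_i]$ yields a $K_4^-$-factor of~$H$.
\end{proof}

\section{Proof of Lemma~\ref{lma:absorber}}\label{sec:absorber}

We start by choosing the edges to be glued.
The count of triples below is the one that opens the proof of \cite[Proposition~5.1]{LM}.

\begin{prp}\label{prp:cover}
Under the hypotheses of Lemma~\ref{lma:absorber}, there is a set $M$ of at most $5\gamma^{-1}\ln n$ disjoint edges with $\bigcup_{e\in M}L(e)=V$.
\end{prp}

\begin{proof}
Put $k=\lceil4\gamma^{-1}\ln n\rceil$.
Since $\gamma<1/2$, we have $k\le5\gamma^{-1}\ln n\le\gamma n/8$.
Suppose that fewer than $k$ disjoint edges have been chosen.
Let $W$ be their union, so that $|W|+1\le\gamma n$, and let $R$ be the set of vertices of $H$ that lie in $L(e)$ for no chosen edge~$e$.
If $R$ is empty, we stop.

Otherwise, for each $v\in R$ there are at least $(n/2)(n/2)(\gamma n)$ ways to pick
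\[
a\in V\setminus(W\cup v),\qquad b\in N(va)\setminus W,\qquad c\in\big(N(va)\cap N(ab)\big)\setminus W.
\]
Each gives an edge $abc$ that avoids $W$ and has $v\in L(abc)$.
There are at most $n^3$ ordered triples, so some edge $e$ avoiding $W$ has $|L(e)\cap R|\ge\gamma|R|/4$.
Choose this edge next.
As $n(1-\gamma/4)^k<1$, the set $R$ is empty after at most $k$ steps.
\end{proof}

The next lemma provides the edge used in each gluing.
The last two paragraphs of its proof are single-copy versions of cases (iii) and (ii) of \cite[Lemma~5.4]{LM}.
The maximal set $Q$ produces the configuration they start from, and so takes the place of the case analysis in~\cite{LM}.

\begin{lma}\label{lma:bridge}
Let $H$ have order $n$ and $\delta_2(H)>n/2$.
For every partition of $V$ into sets $X$ and $Y$ of size at least $2$, there is an edge $e$ such that $L(e)$ meets both $X$ and~$Y$.
\end{lma}

\begin{proof}
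We may assume that $|X|\le n/2$.
Then the following holds.
\begin{itemize}
\item[$(*)$] Given the neighbourhoods of $r\ge2$ pairs, either some vertex of $X$ lies in all of them, or some vertex of $Y$ lies in at least two.
\end{itemize}
Indeed, otherwise their sizes sum to at most $(r-1)|X|+|Y|=n+(r-2)|X|\le rn/2$.

Take two vertices of $X$.
Their neighbourhood is larger than $X$, so it contains some $y\in Y$.
Extend the two vertices to a maximal set $Q\subseteq X$ in which every pair forms an edge with~$y$.
Consider the sets $N(xy)$ for $x\in Q$.
No vertex of $Q$ lies in all of them, because $x\notin N(xy)$, and no vertex of $X\setminus Q$ does, by maximality.
By $(*)$, there are distinct $x,x'\in Q$ and a vertex $y'\in Y\cap N(xy)\cap N(x'y)$.
Thus $xx'y$, $xyy'$ and $x'yy'$ are edges, and $x'\in L(xyy')$.

If $L(xyy')$ also meets $Y$, we are done.
If not, $(*)$ applied to the three pairs in $xyy'$ gives a vertex $z\in X$ such that all four triples in $K=\{x,z,y,y'\}$ are edges.

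The neighbourhoods of the six pairs in $K$ have total size greater than $3n$, so some vertex $v$ lies in at least four of them.
Suppose that $v\in X$.
At least three of these four pairs differ from $yy'$, and each of those is contained in $xzy$ or in $xzy'$.
One of these two edges, say $e$, therefore contains two of the pairs, so $v\in L(e)\cap X$.
The vertex of $K\setminus e$ lies in $L(e)\cap Y$, as required.
If $v\in Y$, argue in the same way with the pair $xz$ and the edges $xyy'$ and $zyy'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:absorber}]
Take $M$ from Proposition~\ref{prp:cover} and put $m=|M|$, so that $8m\le40\gamma^{-1}\ln n\le\gamma n$.
We use the edges of $M$ one at a time.
When $j$ of them have been used, we shall have a set $A$ of size $8j-5$, disjoint from the unused edges, such that
\begin{equation}\label{eq:invariant}
L(e)\subseteq A\cup L(A)\quad\text{for every used edge }e.
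\end{equation}
For $j=1$, let $A$ be any edge of~$M$.
For $j=m$, \eqref{eq:invariant} says that $A\cup L(A)=V$, so $A$ is an absorber of the required size.

Suppose that $1\le j<m$, and let $W$ be the union of $A$ and the unused edges.
Then $|W|\le8m\le\gamma n$.
The sets $L(e)\setminus W$ with $e\in M$ cover $V\setminus W$.
By Proposition~\ref{prp:L}, each has size at least $n/4$, and $n/4\ge4$ by our hypotheses.
Hence we can partition $V\setminus W$ into sets
\[
X\subseteq\bigcup_{e\text{ used}}L(e)\qquad\text{and}\qquad Y\subseteq\bigcup_{f\text{ unused}}L(f),
\]
each of size at least~$2$.
By~\eqref{eq:invariant}, $X\subseteq L(A)$.

Since $\delta_2(H-W)\ge n/2>|V\setminus W|/2$, Lemma~\ref{lma:bridge} applies to $H-W$.
It gives an edge $T$ avoiding $W$ and vertices $x\in L(T)\cap X$ and $y\in L(T)\cap Y$.
Choose an unused edge $f$ with $y\in L(f)$, and put
\[
A'=A\cup x\cup T\cup y\cup f.
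\]
The five pieces are pairwise disjoint and avoid the other unused edges, and $|A'|=|A|+8$.
Proposition~\ref{prp:glue} gives $L(A)\cup L(f)\subseteq A'\cup L(A')$.
So \eqref{eq:invariant} still holds when we replace $A$ by $A'$ and declare $f$ used.
This completes the induction.
\end{proof}

\section{Closing remarks}

The codegree condition in Lemma~\ref{lma:bridge} is best possible up to an additive constant.
In the construction of Section~\ref{sec:lower}, every set $L(e)$ lies within $X$ or within~$Y$.

The error term $O(\sqrt{n\ln n})$ comes from the size of the absorbers, since Theorem~\ref{thm:almost} and Lemma~\ref{lma:bridge} need only codegree $n/2+O(1)$.
Our argument does not recover the exact value $n/2-1$ from~\cite{HLTZ}, and it would be interesting to have an equally short proof of that result.

\end{document}
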